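\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Regular models of moduli space maps on $\M_{0,\bP}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

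\begin{abstract}
For certain postcritically finite branched coverings $\phi$ of the sphere, Koch showed that Thurston's pullback map descends to the inverse of a rational self-map $R_\phi$ of the moduli space $\M_{0,\bP}$. Ramadas asked whether $R_\phi$ extends to a holomorphic self-map of some compactification. We answer this question, allowing all iterates of $R_\phi$ and all birational models of $\M_{0,\bP}$. When the postcritical set $\bP$ has at least five points, such an extension exists exactly when $\phi$ is a topological polynomial. In that case projective space is the only normal projective variety that carries one.
\end{abstract}

\section{Introduction}
Let $\bP$ be a set of $n\ge4$ points on the sphere $S^2$. The moduli space $\M_{0,\bP}$ is the $(n-3)$-dimensional variety of injections $\bP\to\P^1$, taken up to M\"obius transformations. Let $\phi:S^2\to S^2$ be an orientation-preserving branched covering of degree $d\ge2$ such that $\bP$ contains $\phi(\bP)$ and the critical values of $\phi$. Thurston associated to $\phi$ a holomorphic \emph{pullback map} $\sigma_\phi$ on Teichm\"uller space, the universal cover of $\M_{0,\bP}$ (\cite{DH}). Koch (\cite{Koch}) found that in some cases $\sigma_\phi$ covers the inverse of a single-valued rational map
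$$R_\phi:\M_{0,\bP}\dashrightarrow\M_{0,\bP},$$
the \emph{moduli space map} of $\phi$. We assume throughout that some point $a\in\bP$ is \emph{fully ramified}, that is, has local degree $d$, and that $(\phi,\bP)$ is of one of the following types.
\begin{itemize}
\item \textbf{Type I.} All critical points lie in $\bP$, and $\phi$ permutes $\bP$.
\item \textbf{Type II.} There is exactly one critical point $c$ other than $a$, it does not lie in $\bP$, and $\bP=\phi(\bP)\sqcup\{\phi(c)\}$.
\end{itemize}
For both types $R_\phi$ is given by an explicit formula (Section \ref{sec:maps}). The basic case is the one in which $\bP$ is the \emph{postcritical set}, the union of the forward orbits of the critical values. Types I and II then include all the coverings considered in \cite{Ramadas}, namely those for which $a$ is periodic and either the other critical points are all periodic or there is just one of them.

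A covering with a fully ramified fixed point is a \emph{topological polynomial}. For these, Koch proved that $R_\phi$ is a critically finite endomorphism of $\P^{n-3}$. For other coverings $R_\phi$ generally has points of indeterminacy on $\P^{n-3}$, and one looks for a better compactification. Koch and Roeder (\cite{KR}) showed that a family of quadratic examples is \emph{algebraically stable} on the space $\overline{\M}_{0,\bP}$ of stable curves: the action on cohomology is compatible with iteration. Ramadas (\cite{Ramadas}) proved algebraic stability on a space of weighted stable curves for all the coverings just described. She raised the question of whether $R_\phi$ extends to a holomorphic self-map of some compactification, and suggested that this might be too much to hope for.

A \emph{regular model} for $R_\phi$ is a normal complete variety, birationally identified with $\M_{0,\bP}$, on which $R_\phi$ is a morphism. It need not be smooth or projective, and it need not contain $\M_{0,\bP}$. We prove:

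\medskip

\noindent\textbf{Theorem \ref{thm:main}.} \textit{The following are equivalent.
\begin{enumerate}[(i)]
\item $R_\phi$ has a projective regular model.
\item Some iterate of $R_\phi$ has a regular model.
\item Either $n=4$, or $\phi$ is a topological polynomial, or the postcritical set of $\phi$ has at most three points.
\end{enumerate}}

For topological polynomials, one may ask whether there are regular models other than Koch's. We show:

\medskip

\noindent\textbf{Theorem \ref{thm:unique}.} \textit{Suppose that $\bP$ is the postcritical set and that $\phi(a)=a$. Then Koch's model $\P^{n-3}$ is the only projective regular model for any iterate of $R_\phi$.}

\medskip

Together these give the answer to the question.

\medskip

\noindent\textbf{Corollary \ref{cor:answer}.} \textit{Suppose that $\bP$ is the postcritical set and that $n\ge5$. Then $R_\phi$ extends to a holomorphic self-map of a normal projective compactification of $\M_{0,\bP}$ if and only if $\phi$ is a topological polynomial, and the compactification is then $\P^{n-3}$.}

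\medskip

Our proof counts divisors. The prime divisors of a regular model form a set of valuations that is totally invariant under $R_\phi$. Any two models share all but finitely many divisors, so such a set has an integer \emph{index}. We show that certain boundary divisors must appear on every regular model, and that one of them has too many preimages. It follows that pulling back by $R_\phi$ strictly increases the index, which contradicts invariance.

The idea of studying regularization through the set of divisors of a model, up to finite changes, is due to Cantat and de Cornulier (\cite{CdC}), who used it for groups of birational maps. Here the obstruction comes from the failure of $R_\phi$ to be invertible. We do not treat coverings for which $\sigma_\phi$ descends only to a correspondence that is multivalued in both directions.

\medskip

\noindent\textbf{Outline.} Section \ref{sec:valuations} collects facts about divisorial valuations and defines the index. Section \ref{sec:moduli} describes $\M_{0,\bP}$ and the maps $R_\phi$. In Section \ref{sec:boundary} we compute the action of $R_\phi$ on boundary divisors and derive the obstruction. We classify the maps with a regular model in Section \ref{sec:classification}, and prove uniqueness of the model in Section \ref{sec:unique}.

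\section{Conventions}
Varieties are irreducible and defined over $\C$. We write $n=|\bP|$ and $m=n-3$. An iterate of $R$ is a power $R^k$ with $k\ge1$. A set $A$ is \newword{totally invariant} under $R$ if $R^{-1}(A)=A$. A \newword{pair} is a set with two elements.

For a finite set $S$, we denote by $V_S$ the quotient of $\C^S$ by the line of constant vectors. It is the space of configurations of $S$ in $\C$, with collisions allowed, up to translation. We fix a norm on it. A \newword{cluster} of $z\in V_S$ is a maximal subset of $S$ on which $z$ is constant.

\section{Divisorial valuations and regular models}\label{sec:valuations}
In this section $K$ is the function field of a rational variety of dimension $m$, and $R$ is a dominant rational self-map of that variety. A \newword{model} is a normal complete variety whose function field is identified with $K$.

\subsection{The action on valuations}
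A \newword{divisorial valuation} of $K$ is the order of vanishing along a prime divisor of some model. Let $\cV$ be the set of these. Each $\nu\in\cV$ has a \emph{center} on each model $X$, which is a closed subvariety of $X$. We write $\Div(X)\subseteq\cV$ for the set of valuations whose center on $X$ has dimension $m-1$, and identify it with the set of prime divisors of $X$.

The field $K$ is a finite extension of $R^*K$. Divisorial valuations restrict and extend to divisorial valuations along a finite extension, and the number of extensions is finite and nonzero (\cite[Chapter VI]{ZS}). Thus restriction, followed by rescaling, defines a surjection $R:\cV\to\cV$ with finite fibers. Set
$$N(\nu):=|R^{-1}(\nu)|\ge1.$$
If $R$ is represented by a morphism $G:X\to Y$ of models, then $G$ maps the center of $\nu$ onto the center of $R(\nu)$.

\begin{lem}\label{lem:finite}
Suppose that $R$ is represented by a finite morphism $G:X\to Y$ of models.
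\begin{enumerate}[(i)]
\item $R^{-1}(\Div(Y))=\Div(X)$.
\item If $W$ is the center of $\nu$ on $Y$, then every irreducible component of $G^{-1}(W)$ is the center of an element of $R^{-1}(\nu)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds because $G$ preserves the dimensions of subvarieties. For (ii), let $X'$ be the normalization of $Y$ in a Galois closure of $K/R^*K$. Since $Y$ is normal, it is the quotient of $X'$ by the Galois group. So the preimage of $W$ in $X'$ is the union of the Galois translates of the center of one extension of $\nu$. Each translate is the center of an extension of $\nu$. Now take images in $X$.
\end{proof}

\begin{lem}\label{lem:regular}
If $R$ is a morphism on a model $X$, then $\Div(X)$ is totally invariant under $R$.
\end{lem}
\begin{proof}
A center of dimension less than $m-1$ cannot map onto a divisor, so it suffices to show that $R$ contracts no divisor. The variety $X$ contains an open subset of affine space, so its class group $\Cl(X)$ is finitely generated. Every prime divisor is the image of a prime divisor. Hence $R_*$ is surjective on $\Cl(X)\otimes\Q$, and therefore injective. A contracted prime divisor would thus have a positive multiple that is principal. This is impossible, since a rational function without poles on a normal complete variety is constant.
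\end{proof}

\subsection{The index}
\begin{Def}
A subset $A\subseteq\cV$ is \newword{admissible} if it differs from $\Div(X)$ in finitely many elements, for some model $X$. Fix one admissible set $A_0$. The \newword{index} of an admissible set $A$ is
$$\ind(A):=|A\setminus A_0|-|A_0\setminus A|.$$
\end{Def}
Any two models have a common dense open subset, so admissibility does not depend on $X$. For admissible $A$ and $B$ we have $\ind(A)-\ind(B)=|A\setminus B|-|B\setminus A|$.

\begin{lem}\label{lem:index}
Let $B$ be an admissible set such that $R^{-1}(B)$ is admissible and has the same index as $B$. Then for every admissible set $A$, the set $R^{-1}(A)$ is admissible, and
$$\ind(R^{-1}(A))-\ind(A)=\sum_{\nu\in A\setminus B}(N(\nu)-1)-\sum_{\nu\in B\setminus A}(N(\nu)-1).$$
\end{lem}
\begin{proof}
The sets $R^{-1}(A)\setminus R^{-1}(B)$ and $R^{-1}(B)\setminus R^{-1}(A)$ are the preimages of the finite sets $A\setminus B$ and $B\setminus A$. So $R^{-1}(A)$ is admissible, and
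$$\ind(R^{-1}(A))-\ind(R^{-1}(B))=\sum_{\nu\in A\setminus B}N(\nu)-\sum_{\nu\in B\setminus A}N(\nu).$$
Subtract the formula for $\ind(A)-\ind(B)$.
\end{proof}

\section{$\M_{0,\bP}$ and moduli space maps}\label{sec:moduli}
From now on $K$ is the function field of $\M_{0,\bP}$.

\subsection{Projective models of $\M_{0,\bP}$}\label{sec:kapranov}
For $p\in\bP$, set $\Pi_p:=\P(V_{\bP\setminus\{p\}})\cong\P^m$. Placing $p$ at infinity identifies $\M_{0,\bP}$ with the complement in $\Pi_p$ of the hyperplanes $z_q=z_r$. For $q\ne p$, let $o_{p,q}\in\Pi_p$ be the point at which all coordinates other than $z_q$ are equal. We call the prime divisors of $\M_{0,\bP}$ itself \newword{interior divisors}, and denote the set of them by $\cI\subseteq\cV$.

Suppose $n\ge5$. For a pair $\{q,r\}\subseteq\bP$, let $\Delta_{q,r}\in\cV$ be the boundary divisor of $\overline{\M}_{0,\bP}$ along which exactly $q$ and $r$ collide. Distinct pairs give distinct divisors. By Kapranov's description (\cite{Kapranov}) of the morphisms $\overline{\M}_{0,\bP}\to\Pi_p$:
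\begin{itemize}
\item if $p\notin\{q,r\}$, then $\Delta_{q,r}$ is the hyperplane $z_q=z_r$ of $\Pi_p$, and
\item $\Delta_{p,q}$ is the exceptional divisor of the blowup of $\Pi_p$ at $o_{p,q}$.
\end{itemize}
In particular
\begin{equation}\label{eq:div}
\Div(\Pi_p)=\cI\sqcup\{\Delta_{q,r}:p\notin\{q,r\}\},
\end{equation}
and the index of $\Div(\Pi_p)$ does not depend on $p$.

\subsection{Polynomials with prescribed critical points}
Let $S$ be a finite set with $|S|\ge2$, with a positive integer weight $e_p$ for each $p\in S$. Call $p$ \emph{critical} if $e_p>1$. For $I\subseteq S$, set $e(I):=1+\sum_{p\in I}(e_p-1)$. For $z\in\C^S$, let $F_z$ be a polynomial with
$$F_z'(t)=\prod_{p\in S}(t-z_p)^{e_p-1}.$$
Then $z\mapsto(F_z(z_p))_{p\in S}$ defines a homogeneous polynomial map $\Phi_S:V_S\to V_S$ of degree $e(S)$. Parts (i) and (ii) of the next lemma underlie Koch's construction (\cite{Koch}). We include the proofs.

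\begin{lem}\label{lem:Phi}
\begin{enumerate}[(i)]
\item $\Phi_S^{-1}(0)=\{0\}$, so $\Phi_S$ induces a finite endomorphism of $\P(V_S)$.
\item This endomorphism is \'etale at every point with pairwise distinct coordinates.
\item Let $I$ be a cluster of $z^0$ with $|I|\ge2$. There is a holomorphic function $U$, with $U(z^0)\ne0$, such that for $z$ near $z^0$ we have
$$\Phi_S(z)|_I=U(z)\,\Phi_I(z|_I)+O\left(\|z|_I\|^{e(I)+1}\right)\quad\text{in }V_I.$$
\item Let $S=I_0\sqcup I_1\sqcup J$, where $I_0$ and $I_1$ are nonempty and $J$ contains a critical element. Then there is $z\in V_S$ with clusters $I_0,I_1,J$ such that $\Phi_S(z)$ has clusters $I_0\cup I_1$ and $J$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $z$ has $s$ clusters and that all $F_z(z_p)$ are equal to $C$. Then $F_z-C$ vanishes to order $e(I)$ at each cluster $I$. These orders sum to $e(S)-1+s$, while $\deg F_z=e(S)$. So $s=1$.

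(ii) Since $\Phi_S$ is homogeneous, it suffices to show that its differential is injective at such a point $z$. Let $\dot z$ be in the kernel, and let $\dot F$ be the corresponding variation of $F=F_z$. We may choose the constant term of $\dot F$ so that
$$\dot F(z_p)+F'(z_p)\dot z_p=0\quad\text{for all }p\in S.$$
If $p$ is critical, then $\dot F(z_p)=0$ and $\dot F'$ vanishes to order at least $e_p-2$ at $z_p$. So $F'$ divides $\dot F$. As $\deg\dot F<e(S)$, we get $\dot F=\lambda F'$ for a constant $\lambda$. The displayed equation now gives $\dot z_p=-\lambda$ for noncritical $p$. Comparing residues in $\dot F'/F'=\lambda F''/F'$ gives the same for critical $p$. Thus $\dot z=0$ in $V_S$.

(iii) Fix $p_0\in I$ and set $U(z):=\prod_{q\notin I}(z_{p_0}-z_q)^{e_q-1}$. On the segment from $z_{p_0}$ to $z_p$, for $p\in I$, we have $\prod_{q\notin I}(t-z_q)^{e_q-1}=U(z)+O(\|z|_I\|)$. Integrate $F_z'$ along these segments.

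(iv) Let $z$ be equal to $0$ on $I_0$, to $1$ on $I_1$, and to $\tau$ on $J$. Then
$$F_z(1)-F_z(0)=\int_0^1t^{e(I_0)-1}(t-1)^{e(I_1)-1}(t-\tau)^{e(J)-1}\,dt.$$
This is a polynomial in $\tau$ of degree $e(J)-1\ge1$. It is nonzero at $\tau=0$ and $\tau=1$, where the integrand has constant sign. Take $\tau$ to be a root. Then $\Phi_S(z)$ is constant on $I_0\cup I_1$ and on $J$, and the two values differ by (i).
\end{proof}

\subsection{Moduli space maps}\label{sec:maps}
We recall the formula for $R=R_\phi$ (\cite{Koch}; see also \cite{Ramadas}). Set $b:=\phi(a)$, and note that $\phi^{-1}(b)=\{a\}$. If we place $a$ at infinity in the source and $b$ at infinity in the target, a rational function of the topological type of $\phi$ becomes a polynomial. It is determined, up to an affine map of the target, by its critical points. The map $R$ sends the marked source to the marked target.

For Type I, set $\bQ:=\bP\setminus\{a\}$, weighted by the local degrees of $\phi$.

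For Type II, set $v:=\phi(c)$. This is the only point of $\bP$ with no preimage in $\bP$. So the nonperiodic points of $\bP$ form a single chain $v\mapsto\cdots\mapsto u$, which we call the \newword{tail}; possibly $u=v$. The point $w:=\phi(u)$ is periodic. Its preimages in $\bP$ are $u$ and a periodic point $u'$, and every point of $\bP\setminus\{v,w\}$ has exactly one preimage in $\bP$. In particular $b,v,w$ are distinct and $a\notin\{u,u'\}$. The polynomial has the form $(t-z_c)^d$, so there is a $d$th root of unity $\zeta\ne1$, depending only on $\phi$, with
\begin{equation}\label{eq:zeta}
z_{u'}-z_c=\zeta(z_u-z_c).
\end{equation}
Set $\bQ:=(\bP\setminus\{a,u'\})\cup\{c\}$, again weighted by local degrees. Equation \eqref{eq:zeta} expresses $z_c$ as an affine combination of $z_u$ and $z_{u'}$, and so identifies $\Pi_a$ with $\P(V_{\bQ})$.

For both types, $e(\bQ)=d$ and $\phi:\bQ\to\bP\setminus\{b\}$ is a bijection. The map $R$ is represented by the finite morphism
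$$G:\Pi_a=\P(V_{\bQ})\longrightarrow\Pi_b,\qquad G(z)_{\phi(p)}=F_z(z_p)\quad(p\in\bQ).$$
If $a=b$, this is Koch's endomorphism of $\P^{n-3}$. If $a\ne b$, then to write $R$ as a self-map of $\Pi_a$ one must follow $G$ by the birational change of coordinates $\Pi_b\dashrightarrow\Pi_a$.

\subsection{Example: A quadratic covering with a five-cycle}
Let $d=2$, and suppose that the critical points $a$ and $c$ lie in a cycle $a\mapsto c\mapsto p_1\mapsto p_2\mapsto p_3\mapsto a$. With $a$ at $\infty$, $c$ at $0$, and $p_i$ at $z_i$, we have
$$R[z_1:z_2:z_3]=\left[\frac1{z_3^2}:\frac1{z_3^2-z_1^2}:\frac1{z_3^2-z_2^2}\right].$$
The interior line $z_1=-z_2$ maps onto the line $z_2=z_3$. The latter is also the image under $R^2$ of the line $z_1=0$. So a compactification on which $R$ is regular must have $z_1=0$ as a divisor. It must then also have the four preimages of this divisor, which are the exceptional curves over the points $[\pm1:\pm1:1]$. We will see that nothing can compensate for the three extra divisors.

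\section{Moduli space maps and boundary divisors}\label{sec:boundary}
In this section $n\ge5$. By Lemma \ref{lem:finite}(i),
\begin{equation}\label{eq:pullback}
R^{-1}(\Div(\Pi_b))=\Div(\Pi_a).
\end{equation}

\subsection{Type I}
Let $\mathbf C\subseteq\bQ$ be the set of critical points other than $a$. It is nonempty. Call a pair in $\bP$ \newword{tight} if it contains $a$ or contains $\mathbf C$.

\begin{prop}\label{prop:I}
Let $(\phi,\bP)$ be of Type I, and let $\{p,q\}\subseteq\bP$ be a pair.
\begin{enumerate}[(i)]
\item $R(\Delta_{p,q})=\Delta_{\phi(p),\phi(q)}$.
\item If $\{p,q\}$ is not tight, then $\Delta_{\phi(p),\phi(q)}$ is the image of an interior divisor.
\item If $\{p,q\}$ is tight and does not contain $a$, then $N(\Delta_{\phi(p),\phi(q)})=1$.
\item If $p\in\mathbf C$, then $N(\Delta_{b,\phi(p)})\ge2$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) If $a\notin\{p,q\}$, the finite map $G$ sends the hyperplane $z_p=z_q$ onto the hyperplane $z_{\phi(p)}=z_{\phi(q)}$. Now let $q=a$, and set $I:=\bQ\setminus\{p\}$. We have $G(o_{a,p})=o_{b,\phi(p)}$. Fix $p_0\in I$. Scaling so that $z_p-z_{p_0}=1$ makes $z|_I\in V_I$ a local coordinate at $o_{a,p}$. There is a corresponding coordinate at $o_{b,\phi(p)}$. By Lemma \ref{lem:Phi}(iii), the lowest order part of $G$ in these coordinates is a nonzero multiple of $\Phi_I$. By Lemma \ref{lem:Phi}(i), it vanishes only at the origin. So the germ of $G$ lifts to the blowups of the two points, and maps one exceptional divisor onto the other.

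(ii), (iii) Let $p,q\in\bQ$. By \eqref{eq:pullback}, the preimages of $\Delta_{\phi(p),\phi(q)}$ are the components of the hypersurface $F_z(z_p)=F_z(z_q)$. Integrating along the segment from $z_q$ to $z_p$ gives
$$F_z(z_p)-F_z(z_q)=\pm(z_p-z_q)^{e_p+e_q-1}h(z),$$
where
$$h(z)=\int_0^1t^{e_q-1}(1-t)^{e_p-1}\prod_{r\in\bQ\setminus\{p,q\}}\bigl(tz_p+(1-t)z_q-z_r\bigr)^{e_r-1}\,dt.$$
If $\mathbf C\subseteq\{p,q\}$, then $h$ is a nonzero constant, which proves (iii). Otherwise $h$ is homogeneous of positive degree. It is positive at the three points where $(z_p,z_q)$ is $(1,1)$, $(1,0)$ or $(0,1)$ and all other coordinates are zero. Every hyperplane $z_r=z_{r'}$ contains one of these points. So each irreducible factor of $h$ defines an interior divisor, which proves (ii).

(iv) Apply Lemma \ref{lem:Phi}(iv) with $J=\{p\}$ and any splitting of $\bQ\setminus\{p\}$ into two nonempty sets. This gives a point of $G^{-1}(o_{b,\phi(p)})$ other than $o_{a,p}$. By Lemma \ref{lem:finite}(ii), both points are centers of preimages of $\Delta_{b,\phi(p)}$.
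\end{proof}

\subsection{Type II}
\begin{prop}\label{prop:II}
Let $(\phi,\bP)$ be of Type II.
\begin{enumerate}[(i)]
\item $R(\Delta_{u,u'})=\Delta_{v,w}$ and $R(\Delta_{a,u})=R(\Delta_{a,u'})=\Delta_{b,v}$. For every other pair $\{p,q\}$ we have $R(\Delta_{p,q})=\Delta_{\phi(p),\phi(q)}$.
\item If $\{p,q\}$ is disjoint from $\{b,w\}$, then $\Delta_{p,q}$ is the image of an interior divisor.
\item $N(\Delta_{v,w})=1$, and $N(\Delta_{p,w})=d$ for each of the $m$ points $p\in\bP\setminus\{b,v,w\}$.
\item $N(\Delta_{b,v})=d^m$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $s_p:=z_p-z_c$ on $\Pi_a$. The $s_p$ with $p\in\bP\setminus\{a,u'\}$ are homogeneous coordinates, and $s_{u'}=\zeta s_u$. The complement of $\M_{0,\bP}$ in $\Pi_a$ consists of the hyperplanes $s_p=s_q$, $s_p=\zeta s_u$ and $s_u=0$. On $\Pi_b$ use the homogeneous coordinates $y_p:=z_p-z_v$ for $p\in\bP\setminus\{b,v\}$. Then $G$ is the power map $y_{\phi(p)}=s_p^d$. Thus, for $p,q\notin\{a,u'\}$:
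\begin{itemize}
\item the only preimage of $\Delta_{\phi(p),v}$ is the hyperplane $s_p=0$, and
\item the preimages of $\Delta_{\phi(p),\phi(q)}$ are the $d$ hyperplanes $s_p=\eta s_q$ with $\eta^d=1$.
\end{itemize}
If also $p,q\ne u$, then $s_p=0$ and $s_p=\zeta s_q$ are interior divisors. This proves (ii) and (iii). It also proves (i) for pairs not containing $a$.

For $p\notin\{a,u,u'\}$, the point $o_{a,p}$ is a coordinate point. The power map sends the exceptional divisor over it onto the exceptional divisor over the coordinate point $o_{b,\phi(p)}$. Finally, $o_{b,v}=[1:\cdots:1]$ has $d^m$ preimages, and $G$ is \'etale at each of them. So the preimages of $\Delta_{b,v}$ are the exceptional divisors over these $d^m$ points. Two of the points are $o_{a,u}$, where $s_p=\zeta s_u$ for all $p\ne u$, and $o_{a,u'}=[1:\cdots:1]$. This proves (iv) and the rest of (i).
\end{proof}

\subsection{An obstruction to regular models}
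For both types, $R$ maps each $\Delta_{p,q}$ to a divisor of the same kind. With \eqref{eq:div} and \eqref{eq:pullback}, this gives
\begin{equation}\label{eq:interior}
R^{-1}(\cI)\subseteq\cI.
\end{equation}
The \newword{grand orbit} of $\nu\in\cV$ is the set of $\nu'$ with $R^i(\nu')=R^j(\nu)$ for some $i,j\ge0$.

\begin{Def}
A valuation is \newword{forced} if its grand orbit contains an interior divisor $E$ with $R(E)\notin\cI$.
\end{Def}

\begin{lem}\label{lem:forced}
Let $A$ be an admissible set that is totally invariant under an iterate $R^k$.
\begin{enumerate}[(i)]
\item $A$ contains every forced valuation.
\item $N(\nu)=1$ for every $\nu\in\cI\setminus A$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\cI\setminus A$ is finite, because $A$ is admissible.

(i) Let $R^i(\nu)=R^j(E)$, where $E\in\cI$ and $R(E)\notin\cI$. After increasing $i$ and $j$ equally, we may assume that $k$ divides $i$. Choose $E_0=E,E_1,E_2,\ldots$ with $R(E_{l+1})=E_l$. By \eqref{eq:interior}, all $E_l$ are interior. They are distinct, since the orbit of $E_l$ first leaves $\cI$ after exactly $l+1$ steps. So $E_l\in A$ for all large $l$. Choose such an $l$ with $l+j$ divisible by $k$. Then $R^i(\nu)=R^{l+j}(E_l)\in A$, and hence $\nu\in A$.

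(ii) By \eqref{eq:interior}, the finite set $\cI\setminus A$ contains its own preimage under the surjection $R^k$. So each of its elements has exactly one preimage under $R^k$, and hence exactly one under $R$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $T$ be the set of hyperplanes $\Delta_{p,q}$ of $\Pi_b$ that are not forced. Suppose that some $\Delta_{b,r}$ is forced, and that
\begin{equation}\label{eq:obstruction}
N(\Delta_{b,r})-1>\sum_{\nu\in T}(N(\nu)-1).
\end{equation}
Then no admissible set is totally invariant under an iterate of $R$. In particular, no iterate of $R$ has a regular model.
\end{prop}
\begin{proof}
Set $B:=\Div(\Pi_b)$. By \eqref{eq:div} and \eqref{eq:pullback}, $B$ satisfies the hypothesis of Lemma \ref{lem:index}. Suppose that $A$ is admissible and totally invariant under $R^k$. By Lemma \ref{lem:forced}(i), we have $\Delta_{b,r}\in A\setminus B$ and $B\setminus A\subseteq T\cup(\cI\setminus A)$. So Lemmas \ref{lem:index} and \ref{lem:forced}(ii) give
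$$\ind(R^{-1}(A))-\ind(A)\ge(N(\Delta_{b,r})-1)-\sum_{\nu\in T}(N(\nu)-1)>0.$$
The set $R^{-1}(A)$ is again admissible and totally invariant under $R^k$. Repeating the argument $k$ times, we obtain $\ind(R^{-k}(A))>\ind(A)$, although $R^{-k}(A)=A$. This contradiction proves the first assertion. The second follows from Lemma \ref{lem:regular}, applied to $R^k$.
\end{proof}

\section{Moduli space maps with a regular model}\label{sec:classification}
\begin{thm}\label{thm:main}
Let $(\phi,\bP)$ be of Type I or Type II. The following are equivalent.
\begin{enumerate}[(i)]
\item $R_\phi$ has a projective regular model.
\item Some iterate of $R_\phi$ has a regular model.
\item Either $n=4$, or $\phi$ is a topological polynomial, or the postcritical set of $\phi$ has at most three points.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Denote the postcritical set by $\bP_0$.

\medskip

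\noindent\textbf{(iii) implies (i).} If $n=4$, then $R$ is a morphism on $\Pi_a\cong\P^1$. Suppose that $\phi$ is a topological polynomial. For Type I we may choose $a$ to be the fully ramified fixed point, which does not change $R$. For Type II this point must be $a$, since $\phi(c)\in\bP$ and $c\notin\bP$. Either way, $\Pi_a=\Pi_b$ is a regular model.

Suppose $|\bP_0|=3$. For Type I, $\bP_0$ contains all the critical points. For Type II, $\bP_0$ contains the whole orbit of $v$, and it contains $a$, which is periodic or on the tail. So in that case $\bP_0=\{a,u,u'\}$. Place $\bP_0$ at $0,1,\infty$ in both source and target. For both types, the rational function of Section \ref{sec:maps} is then a fixed function $f$, independent of the remaining marked points. The map $\phi$ permutes $\bP\setminus\bP_0$, and $R(z)_{\phi(p)}=f(z_p)$. So $(\P^1)^{\bP\setminus\bP_0}$ is a regular model.

Finally suppose $|\bP_0|=2$, with $\phi$ not a topological polynomial. Then $\phi$ is of Type I, and has two critical points, which it exchanges. Placing them at $0$ and $\infty$ gives $R(z)_{\phi(p)}=z_p^{-d}$ in homogeneous coordinates on $\P^m$. Let $Y\subseteq\P^m\times\P^m$ be the closure of the graph of $[z_p]\mapsto[z_p^{-1}]$. On $Y$, the map $R$ is the restriction of the morphism that exchanges the two factors, raises coordinates to the $d$th power, and permutes them by $\phi$. So the normalization of $Y$ is a regular model.

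\medskip

\noindent\textbf{(ii) implies (iii).} Suppose that $n\ge5$, that $\phi$ is not a topological polynomial, and that $|\bP_0|\ge4$. In particular $a\ne b$. We verify the hypotheses of Proposition \ref{prop:obstruction}.

\smallskip

\noindent\textit{Type I.} By Proposition \ref{prop:I}(ii) and (iii), the right side of \eqref{eq:obstruction} is zero. By Proposition \ref{prop:I}(iv), it suffices to find $p\in\mathbf C$ such that $\Delta_{b,\phi(p)}$ is forced. Suppose there is none. Then by Proposition \ref{prop:I}(i) and (ii), the pair $\phi^j(\{a,p\})$ is tight for all $j\ge0$ and all $p\in\mathbf C$.

\smallskip

\noindent\textit{Case 1. $|\mathbf C|\ge2$.} For each $p\in\mathbf C$, the pair $\{b,\phi(p)\}$ is tight. So either $\phi(p)=a$ or $\{b,\phi(p)\}=\mathbf C$. Since $\phi$ is injective on $\bP$, each alternative holds for at most one $p$. Hence $|\mathbf C|=2$ and both alternatives occur. Then $\phi$ permutes the three critical points, so $|\bP_0|=3$, a contradiction.

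\smallskip

\noindent\textit{Case 2. $\mathbf C=\{c\}$.} Now $c$ is also fully ramified, so it is not fixed. A pair is tight exactly when it meets $\{a,c\}$. Since $\{\phi(a),\phi(c)\}$ is tight, either $\phi(a)=c$ or $\phi(c)=a$. By symmetry we may assume $\phi(a)=c$. Since $\{\phi^2(a),\phi^3(a)\}$ is tight, it meets $\{a,\phi(a)\}$. So $a$ has period at most three, and $|\bP_0|\le3$, a contradiction.

\smallskip

\noindent\textit{Type II.} By Proposition \ref{prop:II}(ii) and (iii), the right side of \eqref{eq:obstruction} is at most $m(d-1)$. Since $m\ge2$, we have
$$N(\Delta_{b,v})-1=d^m-1>m(d-1).$$
So it suffices to show that $\Delta_{b,v}$ is forced. Suppose it is not. By Proposition \ref{prop:II}(ii),
\begin{equation}\label{eq:meets}
\{p,q\}\text{ meets }\{b,w\}\text{ whenever }\Delta_{p,q}\text{ is in the grand orbit of }\Delta_{b,v}.
\end{equation}
We compute in this grand orbit using Proposition \ref{prop:II}(i). It contains $\Delta_{a,u}$ and $\Delta_{a,u'}$.

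\smallskip

\noindent\textit{Case 1. $a\ne w$.} By \eqref{eq:meets}, $\{u,u'\}=\{b,w\}$. Since $w$ is periodic and $u$ is not, $u=b$ and $u'=w$. Thus $a$ is on the tail, and $a\mapsto b\mapsto w\mapsto w$. If $a=v$, then $\bP_0=\{a,b,w\}$, a contradiction. Otherwise $a=\phi(p)$ for a point $p$ of the tail, and $R(\Delta_{p,a})=\Delta_{a,b}=\Delta_{a,u}$. But $\{p,a\}$ is disjoint from $\{b,w\}$, contradicting \eqref{eq:meets}.

\smallskip

\noindent\textit{Case 2. $a=w$.} Now $b$ and $w$ are both periodic. If $u\ne v$, then $u=\phi(p)$ for a point $p$ of the tail, and $R(\Delta_{p,u})=\Delta_{u,w}=\Delta_{a,u}$. Neither $p$ nor $u$ is periodic, contradicting \eqref{eq:meets}. If $u=v$, then $R(\Delta_{u,u'})=\Delta_{v,w}=\Delta_{a,u}$. So \eqref{eq:meets} gives $u'\in\{b,w\}$. As $u'\ne a$, we get $u'=b$. Then $\bP_0=\{v,a,b\}$, a contradiction.
\end{proof}

The proof shows that the failure of regularity is already visible in codimension one. If (iii) does not hold, then on every model $X$, every iterate of $R$ either contracts a divisor of $X$, or maps a divisor that is exceptional over $X$ onto a divisor of $X$.

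\section{The regular model of a topological polynomial is unique}\label{sec:unique}
In this section $\phi(a)=a$, so $G$ is an endomorphism of $\Pi:=\Pi_a=\P(V_{\bQ})$.

A partition of $\bQ$ into at least two blocks defines a linear subspace $L\subseteq\Pi$, consisting of the configurations that are constant on each block. We call $L$ a \newword{stratum}. Its image $G(L)$ consists of the configurations that are constant on $\phi(I)$ for each block $I$.

We use the following count twice. If an endomorphism of $\P^m$ is given by forms of degree $\delta$, then it multiplies the degree of a $j$-dimensional cycle by $\delta^j$ under pushforward, and the local degrees in each of its fibers sum to $\delta^m$.

\begin{lem}\label{lem:localdegree}
Let $z\in\Pi$, and let $L$ be the stratum defined by the clusters of $z$ in $\bQ$. Then the local degree of $G$ at $z$ is at most $d^{\codim L}$.
\end{lem}
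\begin{proof}
Let $\mu$ be the local degree of $G$ at a general point of $L$. A general point of the linear space $G(L)$ has $d^{\dim L}$ preimages in $L$, each of local degree $\mu$. So $\mu\le d^{\codim L}$.

The restriction $G:L\to G(L)$ is induced by $\Phi_S$, where $S$ is the set of blocks and the block $I$ has weight $e(I)$. By Lemma \ref{lem:Phi}(ii), it is \'etale at $z$. By Lemma \ref{lem:Phi}(i) and (iii), the set $G^{-1}(G(L))$ coincides with $L$ near $z$. So a general point of $G(L)$ near $G(z)$ has exactly one preimage near $z$, and that preimage has local degree $\mu$. Hence the local degree at $z$ is also $\mu$.
\end{proof}

\begin{prop}\label{prop:exceptional}
Suppose that $\bP$ is the postcritical set. Then no nonempty proper closed subvariety of $\Pi$ is totally invariant under an iterate of $G$.
\end{prop}
\begin{proof}
Suppose $G^{-k}(W)=W$, with $W$ irreducible of positive codimension. Set $W_j:=G^j(W)$ for $j\in\Z/k\Z$. For $0\le j\le k$ we have $G^{-(k-j)}(W)=G^j(G^{-k}(W))=W_j$. So $G^{-1}(W_{j+1})=W_j$ for all $j$.

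The restriction of $G^k$ to $W$ has degree $d^{k\dim W}$. By total invariance, $G^k$ has local degree $d^{k\codim W}$ at a general point $z\in W$. This is the product of the local degrees of $G$ at $z,G(z),\ldots,G^{k-1}(z)$. Let $L_j$ be the smallest stratum containing $W_j$. By Lemma \ref{lem:localdegree}, the local degree at $G^j(z)$ is at most $d^{\codim L_j}\le d^{\codim W}$. So equality holds throughout, and $W_j=L_j$ for all $j$.

Let $I$ be a block of $L_j$ with $|I|\ge2$. We claim that $I$ contains every critical element of $\bQ$. If not, apply Lemma \ref{lem:Phi}(iv) with $J=\bQ\setminus I$ and a splitting $I=I_0\sqcup I_1$. This gives a point outside $L_j$ that maps into $G(L_j)=L_{j+1}$, which is impossible. So $L_j$ has exactly one block $I_j$ with more than one element, and it contains all the critical elements.

Let $S_j$ be the set of $p\in\bP\setminus\{a\}$ such that $z_p$ coincides with the finite critical points everywhere on $L_j$. For Type I, $S_j=I_j$. For Type II, $L_j$ is a coordinate subspace in the coordinates $s_p$ of Proposition \ref{prop:II}, and $S_j$ is the set of $p$ with $s_p=0$ on $L_j$; note that $u'\in S_j$ exactly when $u\in I_j$. For both types:
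\begin{itemize}
\item $\phi(S_j)\subseteq\phi(I_j)$, and
\item two distinct points of $\bP\setminus\{a\}$ that coincide everywhere on $L_j$ both lie in $S_j$.
\end{itemize}
The set $\phi(I_j)$ has at least two elements, and they coincide everywhere on $L_{j+1}=G(L_j)$. So $\phi(I_j)\subseteq S_{j+1}$. Thus every $S_j$ contains the critical values other than $a$, and $\phi(S_j)\subseteq S_{j+1}$. Since $\bP$ is the postcritical set, it follows that $S_j=\bP\setminus\{a\}$. But there is no point of $\Pi$ at which all coordinates coincide.
\end{proof}

\begin{thm}\label{thm:unique}
Suppose that $\bP$ is the postcritical set and that $\phi(a)=a$. Let $X$ be a projective regular model for an iterate of $R_\phi$. Then the birational identification of $X$ with $\Pi_a\cong\P^{n-3}$ is an isomorphism.
\end{thm}
\begin{proof}
Let $R^k$ be regular on $X$. By Lemma \ref{lem:regular}, both $\Div(X)$ and $\Div(\Pi)$ are totally invariant under $R^k$. So their symmetric difference $D$ is a finite totally invariant set, and the surjection $R^k$ permutes it. After replacing $k$ by a multiple, we have $R^{-k}(\nu)=\{\nu\}$ for all $\nu\in D$. By Lemma \ref{lem:finite}(ii), the center of such a $\nu$ on $\Pi$ is totally invariant under $G^k$. So $D$ is empty by Proposition \ref{prop:exceptional}.

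Thus $X$ and $\Pi$ have the same prime divisors. Let $H$ be an effective ample divisor on $X$, and let $H'$ be the same sum of prime divisors on $\Pi$. Then $H'$ is nonzero and effective on a projective space, so it is ample. As both models are normal, $H^0(X,jH)=H^0(\Pi,jH')$ inside $K$ for all $j\ge0$. Both $X$ and $\Pi$ are therefore the Proj of the same graded ring.
\end{proof}

By Theorems \ref{thm:main} and \ref{thm:unique}:
\begin{cor}\label{cor:answer}
Let $(\phi,\bP)$ be of Type I or Type II, where $\bP$ is the postcritical set and $n\ge5$. Then $R_\phi$ extends to a holomorphic self-map of a normal projective compactification of $\M_{0,\bP}$ if and only if $\phi$ is a topological polynomial, and the compactification is then $\P^{n-3}$.
\end{cor}

\end{document}
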